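\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the duality of boundary values]{%
A short proof of the duality between\\ infinite and lightlike boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019, Akamine and Fujino proved that a minimal graph diverges on a boundary segment exactly when its dual maximal graph tamely degenerates to a lightlike line segment, and that the segment then lies in the cluster set of a single boundary point of the parameter disk. Their proof rests on an estimate of Jenkins and Serrin, a boundary theorem of Hengartner and Schober, and the uniqueness theorem of F.~and M.~Riesz. In this note, we replace all three by one inequality for positive harmonic functions, which is proved in a few lines by the second derivative test.
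\end{abstract}

\maketitle

%====================================================================
\section{Introduction}\label{sec:1}

Consider a minimal graph $\Sigma={\rm graph}(\phi)$ in the Euclidean space $\mathbb{E}^3$ over a bounded simply connected domain $\Omega\subset\mathbb{C}$. Two further objects come with it. One is the {\it dual} $\psi$ of $\phi$ in the sense of Calabi \cite{C}, whose graph is a maximal surface in the Lorentz-Minkowski space $\mathbb{L}^3$. The other is an orientation-preserving harmonic diffeomorphism $f$ of the unit disk $\D$ onto $\Omega$ for which $X=(f,\phi\circ f)$ parametrizes $\Sigma$ isothermally. The boundary behaviors of $\phi$, $\psi$ and $f$ are tied together by the following theorem of Akamine and Fujino, of which we give a short and elementary proof.

\begin{theorem}[{\cite[Theorem 1.1]{AF}}]\label{thm:1}
Suppose that $\Omega$ is a bounded Jordan domain and that $I$ is an open line segment in $\partial\Omega$. For $\phi$, $\psi$ and $f$ as above, the following two conditions are equivalent.
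\begin{itemize}
\item[(i)] $\phi(z)\to+\infty$ as $z$ tends to any point of $I$.
\item[(ii)] On $I$, the dual $\psi$ tamely degenerates to a future-directed lightlike line segment.
\end{itemize}
Each of them implies the third condition:
\begin{itemize}
\item[(iii)] $I\subset C(f,w_0)$ for some $w_0\in\partial\D$ at which the boundary function $\hat f$ of $f$ is discontinuous.
\end{itemize}
\end{theorem}

\noindent
The cluster set $C(f,w_0)$ is the set of all limits of sequences $f(w_n)$ with $\D\ni w_n\to w_0$. Condition (ii) asks that the derivative of $\psi$ in the direction of $I$ tend to $1$ at a quadratic rate, see Definition \ref{def:tame}.

Our only tool is Lemma \ref{lem:grad}. Under (i), it shows that the logarithm of a positive harmonic function on $\Sigma$ has bounded gradient over a neighborhood of each closed segment in $I$. We place $I$ on the real axis, with $\Omega$ above it, and apply this to two functions.
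\begin{itemize}
\item For the coordinate $y$, the squared length of the gradient on $\Sigma$ is $1-\psi_x^2$. Hence $1-\psi_x^2=O(y^2)$, which is (ii) up to a sign.
\item For $1-{\rm Re}(\overline{w_0}w)$, it says that curves of bounded length on this part of $\Sigma$ shrink to $w_0$ in the parameter disk as soon as their initial points tend to $w_0$. The level curves of $\phi$ are such curves, and (iii) follows.
\end{itemize}

The only earlier proof of the whole theorem that we know is the one in \cite{AF}. There, (i) $\Rightarrow$ (ii) is deduced from the estimate of Jenkins and Serrin \cite[Lemma 1]{JS}, which is quoted without proof. The argument for (iii), which \cite{AF} attributes in essence to Bshouty and Weitsman \cite{BW}, first expresses the normal vector by the analytic dilatation of $f$. It then combines the Hengartner-Schober theorem \cite[Theorem 4.3]{HS} on the boundary values of univalent harmonic mappings with the F.~and M.~Riesz theorem and a topological argument on the cluster set of $f^{-1}$. None of these results is used below. The easy implication (ii) $\Rightarrow$ (i) is a direct integration, which we take from \cite{AF}. An integrated form of the equivalence, in terms of the flux across $I$, appears in Mazet, Rodr\'iguez and Rosenberg \cite[Sections 2 and 3]{MRR}. It relies on the existence theorem for infinite boundary data, and includes neither the rate in (ii) nor (iii).

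Finally, we record where the ingredients come from. Lemma \ref{lem:grad} is a gradient estimate of Cheng-Yau type. With an unspecified constant, it could be deduced from \cite{CY} and Schoen's curvature estimate \cite{S}; see Lynch \cite{L} for a recent analogue for Jacobi fields. We prove it instead by Ahlfors' method for the Schwarz lemma \cite{A}, with the usual extrinsic cutoff function. Curvature does not enter, because the metric of a minimal graph is comparable with a flat conformal metric, a fact exploited by Osserman \cite{O} and Chern \cite{Ch}. For the function $y$, the lemma gives a form of the Jenkins-Serrin estimate, and we claim no novelty for that inequality. The contribution of this note is that a single direct computation yields both (ii) and (iii).

%====================================================================
\section{Preliminaries}\label{sec:2}

We write $z=x+iy$ for points of $\Omega$ and $w=u+iv$ for points of $\D$. The symbols $\nabla$ and $\Delta$ always denote the Euclidean operators of the plane on which the function is defined.

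\subsection{The dual function}
Put $W=\sqrt{1+|\nabla\phi|^2}$. Up to an additive constant, $\psi$ is defined by the first two of the relations
\begin{equation}\label{eq:dual}
\psi_x=-\frac{\phi_y}{W},\qquad \psi_y=\frac{\phi_x}{W},\qquad 1-|\nabla\psi|^2=\frac{1}{W^2},
\end{equation}
and the third follows from them. They are invariant under rotations and translations of the $z$-plane.

\subsection{The harmonic mapping}
Since $X$ is an isothermal parametrization of a minimal surface, we have $\Delta X=0$, $\langle X_u,X_v\rangle=0$ and $|X_u|=|X_v|=:\lambda>0$. In particular $f_w$ is holomorphic. Moreover $|f_{\overline w}|<|f_w|$, because $f$ has positive Jacobian.

The differential $df$ is $dX$ followed by the projection to the $xy$-plane. Every tangent plane of $\Sigma$ contains a horizontal unit vector, so the operator norm $|f_w|+|f_{\overline w}|$ of $df$ equals $\lambda$. Therefore
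\begin{equation}\label{eq:flat}
0<|f_w|\le\lambda\le 2|f_w|.
\end{equation}
Next, we expand $(0,1,0)$ in the orthonormal basis $X_u/\lambda$, $X_v/\lambda$, $(-\phi_x,-\phi_y,1)/W$. By \eqref{eq:dual}, this gives
\begin{equation}\label{eq:normal}
\frac{|\nabla\,{\rm Im}f|^2}{\lambda^2}=1-(\psi_x\circ f)^2.
\end{equation}

The following textbook fact (see \cite[Chapter I]{G}) serves only to interpret the word ``discontinuous'' in (iii).

\begin{fact}\label{fact:poisson}
A bounded harmonic mapping $f$ on $\D$ has radial limits $\hat f$ almost everywhere on $\partial\D$, and it is the Poisson integral of $\hat f$. If $\hat f$ agrees almost everywhere with a function which is continuous at $w_0\in\partial\D$, then $f(w)$ has a limit as $w\to w_0$.
\end{fact}

\noindent
Thus, if $C(f,w_0)$ contains more than one point, then $\hat f$ is discontinuous at $w_0$, however it is defined on a null set. Such a point is also a discontinuous point in the convention of \cite{AF}, where $f$ has an unrestricted limit at all the other points of $\partial\D$.

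%====================================================================
\section{Gradient estimate and duality of boundary values}\label{sec:3}

\subsection{A gradient estimate}
We begin with the inequality on which the proof is based.

\begin{lemma}\label{lem:grad}
Let $a\in\D$ and $r>0$ be such that
\[
K=\{w\in\D \mid |X(w)-X(a)|\le r\}
\]
is compact. If $H$ is harmonic on $\D$ and positive on $K$, then
\[
\frac{|\nabla H(a)|}{H(a)}\le\frac{4}{r}\,\lambda(a).
\]
\end{lemma}

\begin{proof}
Put $\eta=r^2-|X-X(a)|^2$. As $X$ is harmonic and isothermal, we have $\Delta\eta=-4\lambda^2$ and $|\nabla\eta|^2\le4\lambda^2|X-X(a)|^2$. Hence $|\nabla\eta|^2-\eta\Delta\eta\le4r^2\lambda^2$. Let $b$ be a maximum point on $K$ of the continuous function
\[
G=\frac{\eta\,|\nabla H|}{H\,|f_w|}\ge0.
\]
We may assume $G(b)>0$, since otherwise $\nabla H(a)=0$. Then $\eta(b)>0$, so $b$ is an interior point of $K$. Near $b$, the quotient $|\nabla H|/|f_w|=|2H_w/f_w|$ is the modulus of a holomorphic function without zeros, and its logarithm is harmonic. Thus, at $b$,
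\[
0\ \ge\ \Delta\log G\ =\ -\Delta\log H+\Delta\log\eta\ \ge\ \frac{|\nabla H|^2}{H^2}-\frac{4r^2\lambda^2}{\eta^2}.
\]
This means $G(b)\le 2r\lambda(b)/|f_w(b)|$. Using \eqref{eq:flat} at $a$ and at $b$, we conclude
\[
\frac{r^2|\nabla H(a)|}{H(a)\lambda(a)}\le G(a)\le G(b)\le4r.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Since $I$ is an open arc of the Jordan curve $\partial\Omega$, the set $\partial\Omega\setminus I$ is compact, and near $I$ the domain $\Omega$ occupies exactly one side of $I$. Condition (ii) has the following meaning.

\begin{definition}[{\cite[Definition 3.1]{AF}}]\label{def:tame}
Let $\nu$ be the outward unit normal of $\Omega$ along $I$, and put $\tau=i\nu$. The function $\psi$ {\it tamely degenerates to a future-directed lightlike line segment on $I$} if, for every closed segment $J\subset I$,
\[
\frac{\partial\psi}{\partial\tau}(z)=1+O\bigl(\dist(z,J)^2\bigr)\qquad(z\to J).
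\]
\end{definition}

After a rotation and a translation, $I$ is an interval of the real axis and $\Omega$ lies above it near $I$. Then $\nu=-i$ and $\partial\psi/\partial\tau=\psi_x$.

\medskip\noindent
{\bf (i) $\Rightarrow$ (ii).}
Given a closed segment $J\subset I$, we put $r=\frac13\dist(J,\partial\Omega\setminus I)$ and
\[
U=\{z\mid y>0,\ \dist(z,J)\le2r\},\qquad V=\{z\mid y>0,\ \dist(z,J)<r/8\}.
\]
Then $U=\{z\in\Omega\mid\dist(z,J)\le 2r\}$ and $\overline U\cap\partial\Omega\subset I$.

Let $a\in f^{-1}(V)$, and let $K$ be as in Lemma \ref{lem:grad}. The set $f(K)$ is closed in $\Omega$ and contained in $U$. Since $\phi$ is bounded on $f(K)$, condition (i) shows that $f(K)$ has no limit point on $I$. Hence $f(K)$ is compact, and so is $K$. By Lemma \ref{lem:grad}, every harmonic function $H$ on $\D$ which is positive on $f^{-1}(U)$ satisfies
\begin{equation}\label{eq:key}
|\nabla\log H|\le\frac4r\,\lambda\qquad\text{on }f^{-1}(V).
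\end{equation}

We take $H={\rm Im}f$. By \eqref{eq:normal}, the inequality \eqref{eq:key} becomes
\begin{equation}\label{eq:quad}
1-\psi_x^2\le\frac{16y^2}{r^2}<\frac14\qquad\text{on }V.
\end{equation}
So $\psi_x=-\phi_y/W$ has a constant sign on the convex set $V$. The sign is positive, for otherwise $\phi$ would decrease as we descend to $J$ along a vertical segment, contrary to (i). Therefore
\[
0<1-\psi_x\le1-\psi_x^2\le\frac{16}{r^2}\dist(z,J)^2\qquad\text{on }V,
\]
which proves (ii). Note also that \eqref{eq:quad} and $|\nabla\psi|<1$ give $|\psi_y|<1/2<\psi_x$. By \eqref{eq:dual},
\begin{equation}\label{eq:slope}
|\phi_x|<-\phi_y\qquad\text{on }V.
\end{equation}

\medskip\noindent
{\bf (ii) $\Rightarrow$ (i).}
This part follows \cite{AF}. Let $J\subset I$ be a closed segment. By (ii), there are $C,\delta>0$ such that $1-\psi_x\le Cy^2\le1/2$ on the rectangle $J\times(0,\delta]\subset\Omega$. On this rectangle \eqref{eq:dual} gives $W^{-2}\le1-\psi_x^2\le2Cy^2$, and hence $-\phi_y=W\psi_x\ge c/y$ with $c=(8C)^{-1/2}$. Integrating in $y$, we get
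\[
\phi(x+iy)\ge\min_{s\in J}\phi(s+i\delta)+c\log\frac{\delta}{y}\qquad(x\in J,\ 0<y\le\delta).
\]
Every point of $I$ is interior to some $J$, so (i) holds.

\medskip\noindent
{\bf (i) $\Rightarrow$ (iii).}
Fix $x_0\in I$, and choose $\varepsilon_n\searrow0$ so that $a_n=f^{-1}(x_0+i\varepsilon_n)$ converges to a point $w_0\in\overline{\D}$. Since $x_0\notin\Omega$, we have $w_0\in\partial\D$. This time we take
\[
H(w)=1-{\rm Re}(\overline{w_0}w).
\]
This harmonic function satisfies $H(w)\ge\frac12|w-w_0|^2>0$ on $\D$, and $H(a_n)\to0$.

Let $x_1\in I$ be arbitrary. We choose a closed segment $J\subset I$ containing $x_0$ and $x_1$, define $r$ and $V$ as in the first part, and put $\delta=r/9$. Then $J\times(0,\delta]\subset V$. The heights $t_n=\phi(x_0+i\varepsilon_n)$ tend to $+\infty$, so for large $n$ we have $\varepsilon_n<\delta$ and $t_n>\max_{x\in J}\phi(x+i\delta)$. For each $x\in J$, the function $y\mapsto\phi(x+iy)$ decreases strictly from $+\infty$ on $(0,\delta]$, by (i) and \eqref{eq:slope}. Hence there is a unique $y_n(x)\in(0,\delta)$ with
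\[
\phi(x+iy_n(x))=t_n.
\]
Here $y_n(x_0)=\varepsilon_n$, and $y_n(x_1)\to0$ because $t_n\to+\infty$. By the implicit function theorem and \eqref{eq:slope}, $y_n$ is smooth and $|y_n'|=|\phi_x/\phi_y|<1$. Thus the level curve $J\ni x\mapsto(x,y_n(x),t_n)$ on $\Sigma$ has length at most $\sqrt2\,|J|$.

Put $b_n=f^{-1}(x_1+iy_n(x_1))$. We integrate \eqref{eq:key} from $a_n$ to $b_n$ along the preimage of this curve under $X$. Since $\lambda|dw|$ is the line element of $\Sigma$, we obtain
\[
\tfrac12|b_n-w_0|^2\le H(b_n)\le e^{4\sqrt2\,|J|/r}H(a_n)\longrightarrow0.
\]
So $b_n\to w_0$ and $f(b_n)\to x_1$, that is, $x_1\in C(f,w_0)$. As $w_0$ was chosen independently of $x_1$, this shows $I\subset C(f,w_0)$. By Fact \ref{fact:poisson}, $\hat f$ is discontinuous at $w_0$. \hfill$\square$

\begin{remark}
The helicoid $\phi=x\cot y$ over $(1,2)\times(0,1)$, with $I=(1,2)$, illustrates both uses of \eqref{eq:key}. Its dual is $\psi=\sqrt{x^2+\sin^2y}$, so that
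\[
1-\psi_x^2=\frac{\sin^2y}{x^2+\sin^2y},
\]
and the order $y^2$ in \eqref{eq:quad} cannot be improved. Further, the curve on $\Sigma$ over $J\times\{y\}$ has length $|J|/\sin y$, which is unbounded as $y\to0$. This is why the proof of (iii) follows the level curves of $\phi$ and not segments parallel to $I$.
\end{remark}

%====================================================================
\end{document}
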